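\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gmtw}{Theorem (Galatius, Madsen, Tillmann, Weiss)}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}

\title{The rational homotopy type of the amenable cobordism category}
\author{Claude}
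\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The amenable cobordism category has as objects the closed manifolds with amenable fundamental groups, and as morphisms the cobordisms with $\pi_1$-injective boundary. L\"oh, Moraschini and Raptis showed that in dimension four the fundamental group of its classifying space is not finitely generated. We prove that in every dimension $d\geq 4$ every homotopy group of positive degree has countably infinite rank. This determines the rational homotopy type. The result follows from an integral statement: the classifying space retracts onto a free infinite loop space built from tori of all dimensions and from the mapping class groups of all closed orientable hyperbolic surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the main result}

Let $\Cob_d$ be the category of closed oriented smooth $(d-1)$-manifolds and oriented cobordisms between them, topologized as in \cite{GMTW}. Its homotopy type is known.

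\begin{gmtw}
The classifying space $B\Cob_d$ is weakly equivalent to $\Omega^{\infty-1}\mathbf{MT}SO(d)$.
\end{gmtw}

The Thom spectrum $\mathbf{MT}SO(d)$ has finite type, so the homotopy groups of $B\Cob_d$ are finitely generated. In particular, there are few invariants of manifolds that are additive under all gluings. The simplicial volume is not one of them. It is, however, additive under gluings along $\pi_1$-injective hypersurfaces with amenable fundamental groups \cite{Gr, BBF}.

This led L\"oh, Moraschini and Raptis \cite{LMR} to the following subcategory. Fix a class $\cG$ of amenable groups which is closed under isomorphism. The category $\Cob_d^{\cG}\subseteq \Cob_d$ consists of

\begin{itemize}
\item[(i)] the objects all of whose components have fundamental group in $\cG$, and
\item[(ii)] the cobordisms $W$ between them such that every component of $\partial W$ is $\pi_1$-injective in $W$.
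\end{itemize}

When $\cG$ contains all amenable groups, this is the \emph{amenable cobordism category}. It is proved in \cite{LMR} that $\pi_1B\Cob_4^{\cG}$ is not finitely generated. That proof rests on computations of simplicial volumes of $4$-manifolds. It leaves open the dimensions $d>4$, the higher homotopy groups, and the homotopy type.

We answer the first two questions, and the third one rationally. Write $Q=\Omega^\infty\Sigma^\infty$, let $T^k$ be the $k$-torus, and let $\Mod_g^{\pm}$ be the group of all mapping classes of the closed orientable surface $\Sigma_g$ of genus $g$. Put
\begin{equation}\label{eq:X}
X=\coprod_{k\geq 0}\ \coprod_{h\geq 3}T^k\ \sqcup\ \coprod_{g\geq 2}B\Mod_g^{\pm}.
\end{equation}
Thus $X$ contains infinitely many copies of each torus.

\begin{maintheorem}
Let $d\geq 4$ and let $\cG$ be any class of amenable groups closed under isomorphism.
\begin{itemize}
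\item[(a)] The space $Q(\Sigma X_+)$ is a homotopy retract of $B\Cob_d^{\cG}$.
\item[(b)] For each $n\geq 1$ and each base-point, $\pi_nB\Cob_d^{\cG}$ is a countable group with a free abelian direct summand of infinite rank.
\item[(c)] Each component of $B\Cob_d^{\cG}$ is rationally equivalent to $\prod_{n\geq 1}K(\Q^{\infty},n)$, where $\Q^\infty$ is a vector space of countably infinite dimension.
\end{itemize}
\end{maintheorem}

So no spectrum of finite type can play the role of $\mathbf{MT}SO(d)$ for $\Cob_d^{\cG}$, in any range of positive degrees. Part (a) also shows that the rational homology of each $\Mod_g^\pm$, unstable classes included, appears in the rational homotopy groups of $B\Cob_d^{\cG}$. We do not determine the full integral homotopy type, and we do not treat $d\leq 3$.

\subsection{Outline of proof}

A path in $B\Cob_d^{\cG}$ remembers a manifold only up to cutting along admissible hypersurfaces. We look for features of the fundamental group that no such cut can divide.

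A product $H$ of two large groups is a feature of this kind. In any splitting over amenable subgroups, a copy of $H$ lies in exactly one piece. It is therefore natural to attach to a cobordism $W$ the set of conjugacy classes of copies of $H$ in $\pi_1W$. This set may be infinite, and an additive count that takes the value $\infty$ is useless after group completion.

The main step is to select a \emph{finite} subset in a way that is still compatible with gluing. We keep the classes that make an independent contribution of dimension at least one to the second $L^2$-homology of $\pi_1W$, and we call them \emph{essential}. There are at most $b_2^{(2)}(\pi_1W)$ of them. Since amenable groups have no $L^2$-homology in positive degrees, gluing neither creates nor destroys essential classes. This is done in \S\ref{sec:essential}.

In \S\ref{sec:functor} we turn the essential subgroups into a functor, which induces a map
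\begin{equation}\label{eq:R}
B\Cob_d^{\cG}\longrightarrow Q\Big(\Sigma\big(\textstyle\coprod_H B\Out(H)\big)_+\Big).
\end{equation}
In \S\ref{sec:bundles} we construct groups $H$ whose outer automorphism groups map to $\Z^k$ or to $\Mod_g^\pm$, together with bundles of closed $d$-manifolds whose monodromy splits these maps. The main theorem is deduced in \S\ref{sec:proof}.

\subsection{Related work}

The closest earlier result is the theorem of \cite{LMR} quoted above; see \cite{HL} for the values taken by the simplicial volume. Our invariants are of a different kind, and they detect manifolds whose simplicial volume is zero (Remark \ref{rem:simvol}). Free infinite loop spaces were split off subcategories of the discrete surface category by Steinebrunner \cite{St}, by other methods.

Several ingredients are classical. Tracking subgroups that are elliptic in all splittings of a given type is the basic idea of JSJ theory. The vanishing of $L^2$-Betti numbers of amenable groups, and its use in Mayer--Vietoris sequences, go back to Cheeger and Gromov \cite{CG}. The automorphisms in \S\ref{sec:tori} are partial conjugations of a free product, as studied in \cite{MM}.

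\section{The category $\Cob_d^{\cG}$}\label{sec:category}

\subsection{Conventions}

We regard $\Cob_d$ as a symmetric monoidal $\infty$-category under disjoint union \cite{GMTW, CS}. Its mapping spaces are
\begin{equation}\label{eq:hom}
\Cob_d(M_0,M_1)\simeq\coprod_{[W]}B\Diff^+(W;\partial W),
\end{equation}
where $W$ runs over the oriented cobordisms from $M_0$ to $M_1$, up to diffeomorphism relative to the boundary. Composition is given by gluing. Cobordisms may have closed components. The mapping spaces of $\Cob_d^{\cG}$ are unions of components of (\ref{eq:hom}). The empty manifold is an object of $\Cob_d^{\cG}$, and every closed oriented $d$-manifold is an endomorphism of it.

\begin{remark}\label{rem:graph}
Let $W=W_1\cup_MW_2$ be a composite of two morphisms of $\Cob_d^{\cG}$. By van Kampen's theorem, the fundamental group of a component of $W$ is the fundamental group of a finite graph of groups. The vertex groups come from the components of $W_1$ and $W_2$. The edge groups come from the components of $M$, and are amenable. Vertex groups embed in the fundamental group of a graph of groups \cite[I.5]{Ser}, so $W$ is again a morphism of $\Cob_d^{\cG}$.
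\end{remark}

\begin{remark}
One can also work with the ordinary category whose morphisms are diffeomorphism classes of cobordisms. This is the homotopy category of $\Cob_d^{\cG}$, and the two classifying spaces have the same fundamental groupoid. The case $n=1$ of part (b) of the main theorem therefore holds for both versions.
\end{remark}

\subsection{First properties}

\begin{proposition}\label{prop:basic}
The space $B\Cob_d^{\cG}$ is an infinite loop space, and its homotopy groups are countable.
\end{proposition}

\begin{proof}
The subcategory is closed under disjoint union, so its classifying space is an $E_\infty$-space. For each object $M$, the cylinder $M\times[0,1]$ is a morphism from $M\sqcup -M$ to $\varnothing$ in $\Cob_d^{\cG}$. Hence the monoid of components is a group, and the first claim follows.

There are countably many compact manifolds up to diffeomorphism. Their diffeomorphism groups, absolute or relative to the boundary, are separable Fr\'echet manifolds, and so have countably many components and countable homotopy groups. By (\ref{eq:hom}), $\Cob_d^{\cG}$ is equivalent to a countable quasi-category. Its classifying space is then a countable CW complex.
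\end{proof}

\section{Essential subgroups}\label{sec:essential}

\subsection{Standard facts on $L^2$-homology}

Let $\cN\pi$ be the group von Neumann algebra of a group $\pi$. We use L\"uck's dimension function $\dim$ on arbitrary $\cN\pi$-modules, and the $L^2$-Betti numbers $b_j^{(2)}(\pi)=\dim H_j(\pi;\cN\pi)$. The following facts can be found in Chapter 6 of \cite{Lu}.

\begin{itemize}
\item[(L1)] The dimension is additive in short exact sequences, and $\dim \cN\pi=1$.
\item[(L2)] For $K\leq\pi$, the functor $\cN\pi\otimes_{\cN K}-$ is exact and preserves dimension. In particular $H_j(K;\cN\pi)=\cN\pi\otimes_{\cN K}H_j(K;\cN K)$.
\item[(L3)] If $A$ is amenable, then $b_j^{(2)}(A)=0$ for $j\geq 1$.
\item[(L4)] If $A$ and $A'$ are infinite and finitely generated, then $b_2^{(2)}(A\times A')=b_1^{(2)}(A)\,b_1^{(2)}(A')$.
\item[(L5)] If $A$ is a finitely generated infinite virtually free group, or the fundamental group of a closed hyperbolic surface, then $b_1^{(2)}(A)=-\chi(A)$.
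\end{itemize}

If $\pi$ is finitely presented, then $H_2(\pi;\cN\pi)$ is a subquotient of a finitely generated free module. So $b_2^{(2)}(\pi)$ is finite, by (L1).

\subsection{Test families and essential subgroups}

\begin{definition}\label{def:test}
A \emph{test family} is a set $\cH$ of pairwise non-isomorphic finitely presented groups such that each $H\in\cH$ satisfies the following:
\begin{itemize}
\item[(i)] $H=A\times A'$, where $A$ and $A'$ each contain a non-abelian free group;
\item[(ii)] $b_2^{(2)}(H)\geq 1$.
\end{itemize}
A subgroup is an \emph{$\cH$-subgroup} if it is isomorphic to a member of $\cH$.
\end{definition}

We fix a test family for the rest of this section and the next.

\begin{lemma}\label{lem:tree}
Suppose that $H\in\cH$ acts on a tree without inversions and with amenable edge stabilizers. Then $H$ fixes exactly one vertex.
\end{lemma}

\begin{proof}
Suppose that some $a\in A$ fixes no vertex. Then $a$ translates along a unique axis. The group $A'$ commutes with $a$, so it preserves this axis and acts on it by translations. The kernel of the resulting homomorphism $A'\to\Z$ is not amenable, and it fixes an edge. This is a contradiction.

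So every element of $A$ fixes a vertex. As $A$ is finitely generated, it fixes a vertex \cite[I.6.5]{Ser}. It cannot fix two, since it would then fix an edge. The group $A'$ commutes with $A$, and so it fixes this vertex too.
\end{proof}

Let $\pi$ be a finitely presented group. Denote by $\cC(\pi)$ the set of conjugacy classes of those $\cH$-subgroups of $\pi$ which are not properly contained in another $\cH$-subgroup. For $[K]\in\cC(\pi)$, put
\[
P_\pi(K)=\operatorname{im}\big(H_2(K;\cN\pi)\longrightarrow H_2(\pi;\cN\pi)\big).
\]
Inner automorphisms act trivially on group homology, so this $\cN\pi$-submodule depends only on $[K]$. For a subset $S\subseteq\cC(\pi)$, let $P_\pi(S)$ be the sum of the submodules $P_\pi(K)$ with $[K]\in S$. All these modules have finite dimension.

\begin{definition}\label{def:essential}
The \emph{contribution} of a class $[K]\in\cC(\pi)$ is
\[
c_\pi(K)=\dim P_\pi\big(\cC(\pi)\big)-\dim P_\pi\big(\cC(\pi)-\{[K]\}\big).
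\]
A subgroup $K\leq\pi$ is \emph{essential} if $[K]\in\cC(\pi)$, if $K$ is its own normalizer, and if $c_\pi(K)\geq 1$.
\end{definition}

\begin{remark}\label{rem:examples}
An amenable group has no essential subgroups. If $\pi=H$ belongs to $\cH$, then $\cC(H)=\{[H]\}$ and $c_H(H)=b_2^{(2)}(H)\geq1$. So $H$ is the unique essential subgroup of itself.
\end{remark}

\begin{proposition}\label{prop:finite}
A finitely presented group $\pi$ has at most $b_2^{(2)}(\pi)$ conjugacy classes of essential subgroups.
\end{proposition}

\begin{proof}
Let $[K_1],\ldots,[K_m]$ be distinct essential classes. Put
\[
U_j=P_\pi\big(\cC(\pi)-\{[K_1],\ldots,[K_j]\}\big),\qquad U_j'=P_\pi\big(\cC(\pi)-\{[K_j]\}\big),\qquad P_j=P_\pi(K_j).
\]
For $1\leq j\leq m$ we have $U_{j-1}=U_j+P_j$ and $U_j\subseteq U'_j$. Therefore
\[
\dim U_{j-1}/U_j=\dim P_j/(P_j\cap U_j)\ \geq\ \dim P_j/(P_j\cap U_j')=c_\pi(K_j)\geq 1.
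\]
Summing over $j$ gives $m\leq\dim U_0\leq b_2^{(2)}(\pi)$.
\end{proof}

\subsection{Behavior under gluing}

The next proposition is the central point of the paper.

\begin{proposition}\label{prop:glue}
Let $\pi$ be the fundamental group of a finite connected graph of groups. Suppose that the vertex groups $\pi_v$ are finitely presented, and that the edge groups $A_e$ are finitely generated and amenable. Then the inclusions $\pi_v\leq \pi$ induce a bijection
\[
\coprod_v\{\text{essential subgroups of }\pi_v\}/\text{conjugacy}\ \longrightarrow\ \{\text{essential subgroups of }\pi\}/\text{conjugacy}.
\]
\end{proposition}

\begin{proof}
The hypotheses imply that $\pi$ is finitely presented. It acts on the Bass--Serre tree with amenable edge stabilizers. Let $\tilde v$ be the vertex of the tree over $v$ whose stabilizer is $\pi_v$.

\textit{Step 1.} By Lemma \ref{lem:tree}, every $\cH$-subgroup of $\pi$ fixes a unique vertex, and so it is conjugate into some $\pi_v$. Now let $K\leq\pi_v$ be an $\cH$-subgroup. Its only fixed vertex is $\tilde v$. This has two consequences.
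\begin{itemize}
\item[$\cdot$] If $gKg^{-1}\leq\pi_w$, then $g\tilde v=\tilde w$. Hence $v=w$ and $g\in\pi_v$. In particular, $K$ has the same normalizer in $\pi_v$ and in $\pi$.
\item[$\cdot$] If $K'\leq\pi$ is an $\cH$-subgroup containing $K$, then the fixed vertex of $K'$ is $\tilde v$. Hence $K'\leq\pi_v$.
\end{itemize}
It follows that $\cC(\pi)=\coprod_v\cC(\pi_v)$, and that this identification respects the property of being self-normalizing.

\textit{Step 2.} We claim that for any subsets $S_v\subseteq\cC(\pi_v)$,
\begin{equation}\label{eq:additive}
\dim P_\pi\Big(\coprod_vS_v\Big)=\sum_v\dim P_{\pi_v}(S_v).
\end{equation}
The Mayer--Vietoris sequence of the graph of groups \cite[VII.9]{Br} contains an exact sequence of $\cN\pi$-modules
\[
\bigoplus_eH_2(A_e;\cN\pi)\longrightarrow\bigoplus_vH_2(\pi_v;\cN\pi)\stackrel{\iota}{\longrightarrow}H_2(\pi;\cN\pi).
\]
The first term has dimension zero, by (L2) and (L3). So $\ker\iota$ has dimension zero. By (L2), the module
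\[
L=\bigoplus_v\cN\pi\otimes_{\cN\pi_v}P_{\pi_v}(S_v)
\]
is a submodule of the middle term, and its dimension is the right-hand side of (\ref{eq:additive}). Again by (L2), $L$ is the sum of the images of the modules $H_2(K;\cN\pi)$ with $[K]\in\coprod_vS_v$. Thus $\iota(L)=P_\pi(\coprod_vS_v)$, and (\ref{eq:additive}) follows from (L1).

\textit{Step 3.} Let $[K]\in\cC(\pi_v)$. Apply (\ref{eq:additive}) to $\cC(\pi)$ and to $\cC(\pi)-\{[K]\}$, and subtract. This gives $c_\pi(K)=c_{\pi_v}(K)$. Together with Step 1, it shows that $K$ is essential in $\pi$ exactly when it is essential in $\pi_v$.
\end{proof}

\section{The functor of essential subgroups}\label{sec:functor}

\subsection{The target}

For a space $Y$, let
\[
\mathcal F(Y)=\coprod_{n\geq0}(Y^n)_{h\Sigma_n}
\]
be the free $E_\infty$-space on $Y$. The Barratt--Priddy--Quillen--Segal theorem \cite{Se} gives
\begin{equation}\label{eq:BPQ}
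B\mathcal F(Y)\simeq Q(\Sigma Y_+).
\end{equation}

\begin{definition}
Let $\bF$ be the following groupoid. An object is a groupoid with finitely many components, each of whose vertex groups is isomorphic to a member of $\cH$. A morphism is a natural isomorphism class of equivalences. Disjoint union makes $\bF$ symmetric monoidal.
\end{definition}

A connected object with vertex group $H$ has automorphism group $\Out(H)$ in $\bF$. Hence $\bF$ is equivalent to the free symmetric monoidal groupoid on the groups $\Out(H)$, and
\begin{equation}\label{eq:F}
|\bF|\simeq\mathcal F\Big(\coprod_{H\in\cH}B\Out(H)\Big)
\end{equation}
as $E_\infty$-spaces. We write $\mathbf B\bF$ for the $(2,1)$-category with one object and endomorphism groupoid $\bF$.

\subsection{Construction of the functor}

\begin{definition}
For a compact manifold $W$, let $\Pi(W)$ be the following groupoid. An object is a pair $(x,K)$, where $x\in W$ and $K$ is an essential subgroup of $\pi_1(W,x)$. A morphism from $(x,K)$ to $(x',K')$ is a homotopy class of paths from $x$ to $x'$ which conjugates $K$ onto $K'$.
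\end{definition}

The automorphism group of $(x,K)$ is the normalizer of $K$, which is $K$ itself. The components of $\Pi(W)$ correspond to the conjugacy classes of essential subgroups, taken over all components of $W$. By Proposition \ref{prop:finite}, $\Pi(W)$ is an object of $\bF$.

Call a map $u:W\to W'$ \emph{compatible} if it is $\pi_1$-injective at every base-point and carries essential subgroups to essential subgroups. Such a map induces a functor $\Pi(u)$, by $(x,K)\mapsto(u(x),u_*K)$. This assignment respects composition strictly, and homotopic maps induce naturally isomorphic functors. Diffeomorphisms are compatible.

\begin{theorem}\label{thm:functor}
There is a functor of $\infty$-categories $R:\Cob_d^{\cG}\to\mathbf B\bF$ which sends a cobordism $W$ to $\Pi(W)$, and a diffeomorphism $u$ to the class of $\Pi(u)$.
\end{theorem}

\begin{proof}
The mapping space of $\mathbf B\bF$ is a $1$-type. So it suffices to define $R$ as a pseudofunctor on the homotopy $(2,1)$-category of $\Cob_d^{\cG}$; see \cite[\S2.3.4]{Lur}. By (\ref{eq:hom}), the $1$-morphisms of this $(2,1)$-category are cobordisms, and its $2$-morphisms are isotopy classes of diffeomorphisms relative to the boundary. The formulas in the statement define $R$ on each groupoid of morphisms.

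Let $W=W_1\cup_MW_2$ be a composite. By Remark \ref{rem:graph} and Proposition \ref{prop:glue}, the inclusions $W_i\to W$ are compatible. The functor that they induce,
\[
\mu:\Pi(W_1)\sqcup\Pi(W_2)\longrightarrow\Pi(W),
\]
is bijective on components. It is an isomorphism on vertex groups, since it maps each $K$ onto $K$. So $\mu$ is an isomorphism in $\bF$. It is natural in diffeomorphisms of $W_1$ and $W_2$, and we take it as the composition constraint.

For three composable cobordisms, both ways of applying $\mu$ twice give the functor induced by the three inclusions into $W_1\cup W_2\cup W_3$. This proves associativity.

An identity morphism is a cylinder with amenable fundamental groups. Its groupoid is empty by Remark \ref{rem:examples}, and so it is the unit of $\bF$. The unit axioms hold because the inclusion of $W$ into $W$ with a collar attached, followed by the standard diffeomorphism back to $W$, is homotopic to the identity.
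\end{proof}

By (\ref{eq:BPQ}) and (\ref{eq:F}), the functor $R$ induces the map (\ref{eq:R}).

\subsection{A criterion for retracts}

\begin{definition}\label{def:realize}
Let $H$ be a group and $f:\Out(H)\to\Gamma$ a homomorphism to a discrete group. We say that $f$ is \emph{realized in dimension $d$} if there are a closed connected oriented smooth $d$-manifold $W$ with $\pi_1W\cong H$, and a map $B\Gamma\to B\Diff^+(W)$, such that the composite
\[
B\Gamma\longrightarrow B\Diff^+(W)\longrightarrow B\Out(H)\stackrel{Bf}{\longrightarrow}B\Gamma
\]
is a homotopy equivalence.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that for each $H\in\cH$ we are given a homomorphism $f_H:\Out(H)\to\Gamma_H$ which is realized in dimension $d$. Put $Y=\coprod_HB\Gamma_H$. Then $Q(\Sigma Y_+)$ is a homotopy retract of $B\Cob_d^{\cG}$.
\end{theorem}

\begin{proof}
The space $\End(\varnothing)$ of endomorphisms of the empty manifold is an $E_\infty$-space under disjoint union. As $\varnothing$ is the monoidal unit, the underlying $E_1$-structure is composition. The realizing bundles give a map $Y\to\End(\varnothing)$, which extends to an $E_\infty$-map $j:\mathcal F(Y)\to\End(\varnothing)$. Over $(Y^n)_{h\Sigma_n}$, the map $j$ classifies the fiberwise disjoint union of $n$ of the given bundles.

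By (\ref{eq:F}), the homomorphisms $f_H$ induce an $E_\infty$-map $p:|\bF|\to\mathcal F(Y)$. Consider the composite of $E_1$-maps
\begin{equation}\label{eq:composite}
\mathcal F(Y)\stackrel{j}{\longrightarrow}\End(\varnothing)\stackrel{R}{\longrightarrow}|\bF|\stackrel{p}{\longrightarrow}\mathcal F(Y).
\end{equation}
If $W$ is connected and $\pi_1W\in\cH$, then $\Pi(W)$ is the fundamental groupoid of $W$, by Remark \ref{rem:examples}. The same is therefore true of a finite disjoint union of such manifolds. So $R$ records how a diffeomorphism permutes the components, together with the outer isomorphisms that it induces between their fundamental groups.

It follows that (\ref{eq:composite}) is a bijection on components. The fundamental group of a component is a finite product of wreath products $\Gamma_H\wr\Sigma_m$. On such a group, (\ref{eq:composite}) is given up to conjugation by the identity of each $\Sigma_m$ and the automorphisms of the groups $\Gamma_H$ from Definition \ref{def:realize}. Since $\mathcal F(Y)$ is a $1$-type, (\ref{eq:composite}) is an equivalence.

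Passing to classifying spaces, we obtain maps
\[
B\mathcal F(Y)\longrightarrow B\Cob_d^{\cG}\longrightarrow B|\bF|\longrightarrow B\mathcal F(Y)
\]
whose composite is an equivalence. Now apply (\ref{eq:BPQ}).
\end{proof}

\section{Bundles with prescribed monodromy}\label{sec:bundles}

Throughout this section, $d\geq4$.

\subsection{Bundles over tori}\label{sec:tori}

Let
\[
B=\langle\, a,t\mid a^5=1,\ tat^{-1}=a^2\,\rangle\cong\Z/5\rtimes\Z .
\]
Choose distinct primes $p_0,p_1,\ldots$ greater than $5$, and let $C_i$ be cyclic of order $p_i$. For $k\geq0$ and $h\geq3$, let $F_h$ be the free group of rank $h$, and define
\[
A_k=B*C_0*\cdots*C_k,\qquad H_{k,h}=A_k\times F_h .
\]
The group $A_k$ is virtually free and contains a non-abelian free group. Its Euler characteristic is $-\sum_{i=0}^k(1-1/p_i)$. By (L4) and (L5),
\begin{equation}\label{eq:betti}
b_2^{(2)}(H_{k,h})=(h-1)\sum_{i=0}^k\Big(1-\frac1{p_i}\Big)\geq1 .
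\end{equation}

We use two standard facts about free products. Every finite subgroup is conjugate into a factor. The normalizer of a non-trivial subgroup of a factor lies in that factor.

Let $\lambda:A_k\to\Z$ be the homomorphism which sends $t$ to $1$ and kills $a$ and all the $C_i$.

\begin{lemma}\label{lem:char}
The factors $A_k$ and $F_h$ are characteristic subgroups of $H_{k,h}$, and the groups $H_{k,h}$ are pairwise non-isomorphic. Every automorphism $\varphi$ of $A_k$ satisfies $\lambda\circ\varphi=\lambda$.
\end{lemma}

\begin{proof}
All torsion elements of $H_{k,h}$ lie in $A_k$. An element of $A_k$ commuting with both $a$ and $C_0$ lies in $B\cap C_0=1$. So $F_h$ is the centralizer of the set of torsion elements, and $A_k$ is the centralizer of $F_h$. This description also recovers $h$. The number of primes that occur as orders of elements is $k+2$, which recovers $k$.

The homomorphism $\lambda$ generates $\operatorname{Hom}(A_k,\Z)\cong\Z$. Hence $\lambda\circ\varphi=\varepsilon\lambda$ with $\varepsilon=\pm1$. All subgroups of order $5$ are conjugate to $\langle a\rangle$. After composing with an inner automorphism, we may assume that $\varphi$ preserves $\langle a\rangle$. Then $\varphi(t)$ normalizes $\langle a\rangle$, so it lies in $B$ and has the form $a^mt^{\varepsilon}$. The relation $\varphi(t)\varphi(a)\varphi(t)^{-1}=\varphi(a)^2$ now gives $2^\varepsilon\equiv2\pmod 5$. Therefore $\varepsilon=1$.
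\end{proof}

Let $\varphi$ be an automorphism of $H_{k,h}$. For $0\leq i\leq k$, the subgroup $\varphi(C_i)\leq A_k$ has order $p_i$. So $\varphi(C_i)=w_i(\varphi)\,C_i\,w_i(\varphi)^{-1}$ for some $w_i(\varphi)\in A_k$, which is unique up to right multiplication by $C_i$. The integer $\lambda(w_i(\varphi))$ is thus well defined. We may take $w_i(\varphi\psi)=\varphi(w_i(\psi))\,w_i(\varphi)$, so this integer is additive in $\varphi$, by Lemma \ref{lem:char}. For an inner automorphism it does not depend on $i$. We obtain a homomorphism
\[
f_{k,h}:\Out(H_{k,h})\longrightarrow\Z^k,\qquad
[\varphi]\longmapsto\Big(\lambda\big(w_i(\varphi)\big)-\lambda\big(w_0(\varphi)\big)\Big)_{i=1}^k .
\]

To realize it, we need the following standard construction.

\begin{lemma}\label{lem:surgery}
Let $Z$ be a compact connected oriented $d$-manifold, and $u:\pi_1Z\to G$ a homomorphism to a finitely presented group. Then there is a compact connected oriented $d$-manifold $Z'$ with $\partial Z'=\partial Z$, and an isomorphism $\pi_1Z'\cong G$ which agrees with $u$ on each boundary component, for suitable base paths.
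\end{lemma}

\begin{proof}
Take interior connected sums with copies of $S^1\times S^{d-1}$, and extend $u$ to a surjection. Its kernel is the normal closure of finitely many elements. Represent them by disjoint circles in the interior, missing the base paths. These circles have trivial normal bundles because the manifold is oriented. Since $d\geq4$, surgery on them divides the fundamental group by exactly this normal closure.
\end{proof}

\begin{proposition}\label{prop:tori}
The homomorphism $f_{k,h}$ is realized in dimension $d$.
\end{proposition}

\begin{proof}
\textit{Step 1. The manifold.} Let $V$ be the boundary connected sum of $h$ copies of $S^1\times D^{d-2}$. It has dimension $d-1\geq3$, its boundary is connected, and $\pi_1\partial V\to\pi_1V=F_h$ is onto. Identify $\pi_1(S^1\times V)$ with $\langle t\rangle\times F_h$, where $t$ is the class of the first factor.

For $1\leq i\leq k$, apply Lemma \ref{lem:surgery} to $S^1\times V$. We obtain a manifold $Z_i$ with boundary $S^1\times\partial V$ and with
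\[
\pi_1Z_i=(\langle t\rangle*C_i)\times F_h .
\]
Next apply the lemma to the interior connected sum of $k$ copies of $-(S^1\times V)$, which is $S^d$ if $k=0$. Map the fundamental group of each summand to $\langle t\rangle\times F_h\leq(B*C_0)\times F_h$ by the identity. We obtain a manifold $Z_0$ with $k$ boundary components and with
\[
\pi_1Z_0=(B*C_0)\times F_h .
\]
Let $W$ be the closed oriented manifold obtained by joining $Z_i$ to the $i$-th boundary component of $Z_0$ through a collar $S^1\times\partial V\times[0,1]$, for each $i$. On both sides, the fundamental group of the collar maps onto $\langle t\rangle\times F_h$, and it does so by the same homomorphism. By van Kampen's theorem, $\pi_1W$ is the amalgam of the groups $\pi_1Z_i$ over $\langle t\rangle\times F_h$. This amalgam is $H_{k,h}$.

\textit{Step 2. The action.} Choose a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Write $S^1=\mathbb R/\Z$. Let $\tau_i$ be the diffeomorphism of $W$ given on the $i$-th collar by
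\[
(\theta,y,s)\longmapsto(\theta+\beta(s),y,s),
\]
and by the identity elsewhere. The $\tau_i$ preserve orientation and have disjoint supports. So they define a homomorphism $\Z^k\to\Diff^+(W)$, and hence a map $T^k\to B\Diff^+(W)$.

\textit{Step 3. The monodromy.} Take the base-point in $Z_0$. The map $\tau_i$ changes a path crossing the $i$-th collar by one turn around the $S^1$ factor. It therefore acts on $\pi_1Z_i$ as conjugation by $t^{\pm1}$, and as the identity on $\pi_1Z_j$ for $j\neq i$. Thus $f_{k,h}(\tau_i)$ is the $i$-th basis vector of $\Z^k$, up to sign. The composite $\Z^k\to\Out(H_{k,h})\to\Z^k$ is an isomorphism, as required.
\end{proof}

\begin{remark}\label{rem:simvol}
The group $H_{k,h}$ is virtually a product of two free groups, so its real homology vanishes in degrees above two. By Gromov's mapping theorem \cite{Gr}, the manifolds $W$ just constructed have simplicial volume zero. They nevertheless define linearly independent elements of $\pi_1B\Cob_d^{\cG}$, by the proof of Theorem \ref{thm:criterion}.
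\end{remark}

\subsection{Surface bundles}\label{sec:surfaces}

For $g\geq2$, let
\[
N_g=\begin{cases}\Sigma_{g+1}&\text{if }d=4,\\ (S^1\times S^{d-3})\,\#\,(S^1\times S^{d-3})&\text{if }d\geq5,\end{cases}
\qquad\qquad H_g=\pi_1\Sigma_g\times\pi_1N_g .
\]
Both factors of $H_g$ contain non-abelian free groups. By (L4) and (L5), we have $b_2^{(2)}(H_g)\geq2g-2\geq1$.

\begin{proposition}\label{prop:surfaces}
The groups $H_g$ are pairwise non-isomorphic. For each $g$ there is a homomorphism $f_g:\Out(H_g)\to\Mod_g^\pm$ which is realized in dimension $d$.
\end{proposition}

\begin{proof}
In each factor of $H_g$, the centralizer of a non-trivial element is cyclic. So an element of $H_g$ has non-abelian centralizer exactly when it lies in one of the two factors. A subgroup contained in the union of the factors is contained in one of them. Hence the unordered pair of factors is determined by the group $H_g$. This proves the first claim.

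The two factors are not isomorphic, so $\pi_1\Sigma_g$ is characteristic. Let $f_g$ be the restriction homomorphism to $\Out(\pi_1\Sigma_g)$. This group is $\Mod_g^\pm$, by the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}.

The manifold $N_g$ is the double of a compact manifold with boundary. It therefore has an orientation-reversing smooth involution $\rho$. Let $W=\Sigma_g\times N_g$, and let $\varphi\in\Diff(\Sigma_g)$ act on $W$ by $\varphi\times\mathrm{id}$ if $\varphi$ preserves orientation, and by $\varphi\times\rho$ otherwise. This is a continuous homomorphism $\Diff(\Sigma_g)\to\Diff^+(W)$. The composite
\[
B\Diff(\Sigma_g)\longrightarrow B\Diff^+(W)\longrightarrow B\Out(H_g)\longrightarrow B\Mod_g^\pm
\]
is the canonical map. It is a homotopy equivalence, because the components of $\Diff(\Sigma_g)$ are contractible \cite{EE}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

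Fix $d\geq4$, and let
\[
\cH=\{H_{k,h}:k\geq0,\ h\geq3\}\cup\{H_g:g\geq2\}.
\]
The groups $H_{k,h}$ have torsion and the groups $H_g$ do not. By Lemma \ref{lem:char} and Proposition \ref{prop:surfaces}, the members of $\cH$ are thus pairwise non-isomorphic. They are finitely presented, and they satisfy Definition \ref{def:test} by (\ref{eq:betti}) and the opening of \S\ref{sec:surfaces}. So $\cH$ is a test family.

By Propositions \ref{prop:tori} and \ref{prop:surfaces}, Theorem \ref{thm:criterion} applies to the homomorphisms $f_{k,h}$ and $f_g$. The space $Y$ of that theorem is the space $X$ of (\ref{eq:X}). This proves part (a).

By Proposition \ref{prop:basic}, all components of $B\Cob_d^{\cG}$ are equivalent, and their homotopy groups are countable and abelian. By part (a), for $n\geq1$ the group $\pi_nB\Cob_d^{\cG}$ has as a direct summand
\[
\pi_nQ(\Sigma X_+)=\bigoplus_{k\geq0,\ h\geq3}\pi^s_{n-1}(T^k_+)\ \oplus\ \bigoplus_{g\geq2}\pi^s_{n-1}\big((B\Mod_g^\pm)_+\big).
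\]
The top cell of a torus splits off stably, so $\pi^s_{n-1}(T^{n-1}_+)$ has $\Z$ as a direct summand. Letting $h$ vary proves part (b).

Finally, a connected infinite loop space is rationally equivalent to the product of the Eilenberg--MacLane spaces of its rational homotopy groups. By part (b), each of these groups is isomorphic to $\Q^\infty$. This proves part (c), which we record as follows.

\begin{theorem}
For $d\geq4$, each component of $B\Cob_d^{\cG}$ has the rational homotopy type of
\[
\prod_{n\geq1}K(\Q^\infty,n).
\]
\end{theorem}

\end{document}
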